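\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\tf}{\widetilde{F}^{+k}(M)}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\vecn}{\mathrm{Vec}_{n}}
\newcommand{\del}{\partial}
\newcommand{\supp}{\mathrm{Supp}}
\newcommand{\proof}{\noindent{\bf Proof \,}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{A short classification of bundles\\ with a lift of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A principal bundle is infinitesimally natural if the vector fields
on its base lift to it in a way that respects the Lie bracket. Janssens showed
that such a bundle is associated to the universal cover of a higher frame
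bundle, whose order is bounded in terms of the dimension of the structure
group. We give a short proof of this theorem, with the same bound, and
likewise without assuming locality or continuity. One commutator identity
replaces the theorems of Shanks--Pursell and Peetre, and one flat connection
replaces the theory of Lie algebroids.
\end{abstract}

\section{Introduction}\label{intro}

A vector field tells the points of a manifold where to go, but as a rule it
leaves the fibres of a bundle without instructions. Frame bundles and spin
structures are exceptions: there, the fibres know how to follow. One would
like to have a list of all the exceptions.

To make this precise, let $M$ be a smooth connected manifold of dimension
$n \geq 1$, and let $\pi : P \rightarrow M$ be a principal bundle for a Lie
group $G$ of finite dimension $d$. Write $\Gamma_{c}(TM)$ for the compactly
supported vector fields on $M$, and $\Gamma_{c}(TP)^{G}$ for the $G$-invariant
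vector fields on $P$ whose support lies over a compact set. Projection to $M$
gives an exact sequence of Lie algebras
\begin{equation}\label{sequence}
0 \rightarrow \Gamma_{c}(\mathrm{ad}(P)) \rightarrow \Gamma_{c}(TP)^{G}
\stackrel{\pi_{*}}{\longrightarrow} \Gamma_{c}(TM) \rightarrow 0\,.
\end{equation}

\begin{Definition}[\cite{Ja}]
A `splitting' is a homomorphism of Lie algebras
$\sigma : \Gamma_{c}(TM) \rightarrow \Gamma_{c}(TP)^{G}$ with
$\pi_{*} \circ \sigma = \mathrm{id}$. A principal bundle equipped with a
splitting is called `infinitesimally natural'.
\end{Definition}

Nothing else is asked of $\sigma$. In particular, neither locality nor
continuity is part of the definition.

Bundles to which local diffeomorphisms lift were shown to be of finite order
by Palais and Terng \cite{PT} and by Epstein and Thurston \cite{ET}. The
splitting problem for (\ref{sequence}) was considered by Lecomte \cite{Le},
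and the classification of infinitesimally natural bundles is due to Janssens
(\cite[theorem 2 and proposition 7]{Ja}, see also \cite[theorem 7.14]{Jt}).
Throughout the paper, we set
\begin{equation}\label{order}
k := \begin{cases}
3 & \text{if $n = 1$ and $d = 2$,}\\
d & \text{otherwise.}
\end{cases}
\end{equation}
His result, theorem \ref{main} below, then reads as follows.
\begin{center}
\emph{Every infinitesimally natural principal $G$-bundle, together with its
splitting, is induced from the universal cover $\tf$ of a component of the
frame bundle of order $k$.}
\end{center}

The proof in \cite{Ja} has five stages. Locality of $\sigma$ is derived from
the description of the maximal ideals of $\Gamma_{c}(TM)$ by Shanks and
Pursell \cite{SP}. Peetre's theorem \cite{Pe} turns $\sigma$ into a
differential operator. Its order is bounded by a study of the ideals of
polynomial vector fields. The resulting map on jets is checked to be a
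morphism of Lie algebroids. Finally, this morphism is integrated by Lie's
second theorem for algebroids.

Our aim is to prove the same theorem with much less. In section \ref{zero},
locality and finiteness of the order both come out of the single identity
(\ref{key}), and an eigenvalue count gives the bound (\ref{order}). In section
\ref{frames}, we observe that $\sigma$ is then a flat connection on the
pullback of $P$ to $\tf$. The classification is read off from a horizontal
section in section \ref{classification}. Apart from calculus and linear
algebra, we use only that a flat connection over a simply connected manifold
is trivial. The origin of the various ideas is discussed in section
\ref{discussion}.

\section{Vector fields with a zero}\label{zero}

In this section, we show that the restriction of $\sigma(v)$ to the fibre over
$m$ depends only on the $k$-jet $j^{k}_{m}(v)$. This will follow from two
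lemmas about vector fields on $\R^{n}$.

Let $\vecn = \bigoplus_{j \geq 0} \vecn^{j}$ be the Lie algebra of polynomial
vector fields that vanish at the origin, where the elements of $\vecn^{j}$
have coefficients homogeneous of degree $j+1$. The Euler field
$E = \sum_{i} x_{i}\del_{i}$ satisfies $[E,Z] = jZ$ for $Z \in \vecn^{j}$.

\subsection{Ideals of finite codimension}

For an open set $U \subseteq \R^{n}$, let $A(U)$ be the Lie algebra of smooth
vector fields on $\R^{n}$ that vanish at the origin and have compact support
inside $U$. The origin need not lie in $U$. This is what allows the next lemma
to deliver locality as well as finite order.

\begin{Lemma}\label{ideals}
Let $K \subseteq A(U)$ be an ideal of finite codimension. Then there is an
$N \geq 1$ such that $K$ contains every $v \in A(U)$ with $j^{N}_{0}(v) = 0$.
In particular, $K = A(U)$ if $0 \notin U$.
\end{Lemma}
\proof
If $Z \in \vecn$ and $u \in A(U)$, then $[Z,u] = [\chi Z,u]$ for any
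$\chi \in C^{\infty}_{c}(U)$ that equals $1$ near $\supp(u)$. As
$\chi Z \in A(U)$, bracketing with $Z$ preserves both $A(U)$ and $K$. We thus
obtain a representation $R$ of $\vecn$ on the finite dimensional space
$V = A(U)/K$, with
$$
[R(E),R(Z)] = j R(Z) \quad \text{for } Z \in \vecn^{j}\,.
$$
The operator $[R(E),\,\cdot\,]$ on $\mathrm{End}(V)$ has finitely many
eigenvalues. Choose $N \geq 1$ so that neither $N-1$ nor $N$ is among them.
Then $R$ vanishes on $\vecn^{N-1}$ and on $\vecn^{N}$.

The Leibniz rule gives $[X,gY] - [gX,Y] = X(g)Y + Y(g)X$ for all vector fields
$X$, $Y$ and functions $g$. Take $X = f\del_{i}$, $Y = u$ and $g = x_{i}$. The
right hand side becomes $fu + fu^{i}\del_{i}$, and summation over $i$ yields
\begin{equation}\label{key}
(n+1)\, f u \;=\; \sum_{i=1}^{n}\, [f\del_{i}\,,\, x_{i}u] \;-\; [fE\,,\,u]\,.
\end{equation}
If $f$ is a monomial of degree $N$, then $f\del_{i} \in \vecn^{N-1}$ and
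$fE \in \vecn^{N}$. So for $u \in A(U)$, each bracket in (\ref{key}) lies in
$K$, and therefore $fu \in K$.

Now let $v \in A(U)$ have $j^{N}_{0}(v) = 0$. By Taylor's formula,
$v = \sum_{|\alpha| = N+1} x^{\alpha} v_{\alpha}$ with smooth vector fields
$v_{\alpha}$ on $\R^{n}$. After multiplying by a function in
$C^{\infty}_{c}(U)$ that equals $1$ on $\supp(v)$, we may assume that the
$v_{\alpha}$ have compact support in $U$. Writing $x^{\alpha} = f x_{i}$, we
see that each term has the form $fu$, with $f$ a monomial of degree $N$ and
$u = x_{i}v_{\alpha} \in A(U)$. Hence $v \in K$.

If $0 \notin U$, then every $v \in A(U)$ vanishes near the origin, which
proves the last statement.
\qed

\subsection{Quotients of the polynomial vector fields}

The second lemma supplies the value (\ref{order}) of $k$.

\begin{Lemma}\label{count}
Let $\psi$ be a homomorphism from $\vecn$ to a Lie algebra $\mathfrak{g}$ of
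dimension $d$. Then $\psi(\vecn^{j}) = 0$ for all $j \geq k$.
\end{Lemma}
\proof
By polarisation, the homogeneous polynomials of degree $j+1$ are spanned by
the powers $\ell^{j+1}$ of nonzero linear forms $\ell$. For each $\ell$, the
vectors $a$ with $\ell(a) = 1$ span $\R^{n}$. Thus $\vecn^{j}$ is spanned by
the fields $\ell^{j+1}\del_{a}$ with $\ell(a) = 1$, and each of these reads
$x_{1}^{j+1}\del_{1}$ in suitable linear co-ordinates. It therefore suffices
to show that $\psi(e_{j}) = 0$ for $j \geq k$, where
$$
e_{r} := x_{1}^{r+1}\del_{1}\,, \qquad [e_{r},e_{s}] = (s-r)\,e_{r+s}\,.
$$

If $\psi(e_{0}), \ldots, \psi(e_{d})$ were all nonzero, they would be
eigenvectors of $\mathrm{ad}(\psi(e_{0}))$ for $d+1$ different eigenvalues.
So $\psi(e_{i}) = 0$ for some $i \leq d$. Let $j \geq k$. Then $j \geq i$, and
we may assume $j > i$. If $j \neq 2i$, we are done because
$$
(j-2i)\,e_{j} = [e_{i},e_{j-i}]\,.
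$$
If $j = 2i$ with $i \geq 2$, we are done because
$$
2(1-i)\,e_{j} = [e_{i-1},[e_{i},e_{1}]]\,.
$$

This leaves $i = 1$, $j = 2$, in which case $k \leq 2$. By (\ref{order}),
either $d = 1$, or $d = 2$ and $n \geq 2$. In the first case $\mathfrak{g}$ is
abelian, and we use $2e_{2} = [e_{0},e_{2}]$. In the second case
$[\mathfrak{g},\mathfrak{g}]$ has dimension at most $1$, so it is abelian, and
we use $4e_{2} = [[x_{1}\del_{2},x_{2}\del_{1}],[e_{0},e_{2}]]$.
\qed

\subsection{The splitting as a function of jets}

We now apply the two lemmas to a splitting $\sigma$ of (\ref{sequence}).

\begin{Proposition}\label{jets}
If $v \in \Gamma_{c}(TM)$ satisfies $j^{k}_{m}(v) = 0$, then $\sigma(v)$
vanishes on the fibre $P_{m} = \pi^{-1}(m)$.
\end{Proposition}
\proof
Let $A_{m} \subset \Gamma_{c}(TM)$ be the subalgebra of fields that vanish at
$m$. For $v \in A_{m}$, the lift $\sigma(v)$ is tangent to $P_{m}$. Hence
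$\phi(v) := \sigma(v)|_{P_{m}}$ defines a homomorphism from $A_{m}$ to the Lie
algebra of $G$-invariant vector fields on $P_{m}$, which has dimension $d$.

Every point other than $m$ lies in a chart that avoids $m$, and whose image
$U \subset \R^{n}$ avoids the origin. Extension by zero makes $A(U)$ a
subalgebra of $A_{m}$, and lemma \ref{ideals} with $K = A(U) \cap \ker(\phi)$
shows that $\phi$ vanishes on it. By a partition of unity, $\phi$ vanishes on
all fields that are zero near $m$.

Next, take a chart centred at $m$, with image $U$, and let $N$ be given by
lemma \ref{ideals} for $K = A(U) \cap \ker(\phi)$. Choose
$\chi \in C^{\infty}_{c}(U)$ equal to $1$ near the origin, and put
$\psi(Z) := \phi(\chi Z)$ for $Z \in \vecn$. This is a homomorphism, since
$[\chi Z,\chi Z']$ and $\chi[Z,Z']$ agree near $m$. If $T \in \vecn$ is the
Taylor polynomial of degree $N$ of $v \in A_{m}$, then
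$$
v = (1-\chi)v + \chi(v-T) + \chi T\,.
$$
The first term is zero near $m$, and the second lies in $K$ by the choice of
$N$. So $\phi(v) = \psi(T)$. If $j^{k}_{m}(v) = 0$, then
$T \in \bigoplus_{j \geq k}\vecn^{j}$, and $\psi(T) = 0$ by lemma \ref{count}.
\qed

\section{Higher frame bundles}\label{frames}

We recall the bundle that appears in the classification, and then compare its
canonical splitting with $\sigma$.

\subsection{The bundle $\tf$}

The frame bundle $F^{k}(M)$ consists of the jets $j^{k}_{0}(\gamma)$ of local
diffeomorphisms $\gamma$ from $\R^{n}$ to $M$, and it projects to $M$ by
$\gamma(0)$. It is a principal bundle for the group of $k$-jets of local
diffeomorphisms of $\R^{n}$ fixing the origin, which acts by precomposition.
Fix a connected component $F^{+k}(M)$. This is a principal bundle for the open
subgroup that preserves it.

\begin{Definition}
We write $q : \tf \rightarrow M$, or $\tF$ for short, for the universal cover
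of $F^{+k}(M)$ with its projection to $M$. The group $G(k,M)$ consists of all
lifts to $\tF$ of the right translations of $F^{+k}(M)$. It acts from the
right.
\end{Definition}

If $q(f) = q(f')$, then exactly one right translation takes the image of $f$
in $F^{+k}(M)$ to that of $f'$, and exactly one of its lifts takes $f$ to
$f'$. Thus $G(k,M)$ is the structure group of the principal bundle $\tF$, as
in \cite{Ja}. It is a Lie group, extending the structure group of $F^{+k}(M)$
by $\pi_{1}(F^{+k}(M))$.

The flow of $v \in \Gamma_{c}(TM)$ acts on frames by postcomposition, and so
defines a vector field $Dv$ on $F^{k}(M)$. It projects to $v$ and is invariant
under right translations. Over a chart of $M$, the frames form an open subset
of the vector space of $k$-jets at $0$ of maps $\R^{n} \rightarrow \R^{n}$,
and
\begin{equation}\label{prolong}
Dv\,(j^{k}_{0}(\gamma)) = j^{k}_{0}(v \circ \gamma)\,.
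\end{equation}
The chain rule now gives $[Dv,Dw] = D[v,w]$. Each $Dv$ lifts uniquely to the
cover $\tF$, where we give it the same name. This is the canonical splitting
of (\ref{sequence}) for $\tF$.

Since $\gamma$ is a local diffeomorphism, the map
$j^{k}_{\gamma(0)}(v) \mapsto j^{k}_{0}(v \circ \gamma)$ is a linear
bijection. By (\ref{prolong}), we therefore have for every $f \in \tF$
\begin{equation}\label{span}
T_{f}\tF = \{Dv(f) \,|\, v \in \Gamma_{c}(TM)\}\,, \qquad
Dv(f) = 0 \;\Longleftrightarrow\; j^{k}_{q(f)}(v) = 0\,.
\end{equation}

\subsection{The splitting as a flat connection}

Call a smooth map $\Phi : \tF \rightarrow P$ an `intertwiner' if
$\pi \circ \Phi = q$, and
$$
T_{f}\Phi\,(Dv(f)) = \sigma(v)(\Phi(f))
$$
for all $f \in \tF$ and $v \in \Gamma_{c}(TM)$.

We will use the following textbook consequence of the Frobenius theorem
\cite[ch.\,II, corollary 9.2]{KN}. \emph{A principal $G$-bundle with a flat
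connection over a connected, simply connected manifold is isomorphic to the
product bundle with the product connection.} In particular, it has a global
horizontal section, which is unique up to the right action of a constant
element of $G$.

\begin{Proposition}\label{flat}
There exists an intertwiner $\Phi$. Any other intertwiner is of the form
$f \mapsto \Phi(f)g$ for a unique $g \in G$.
\end{Proposition}
\proof
Consider the principal $G$-bundle
$$
q^{*}P = \{(f,p) \in \tF \times P \,|\, q(f) = \pi(p)\}
$$
over $\tF$. As $Dv$ and $\sigma(v)$ both project to $v$, the pair
$\hat{v} := (Dv,\sigma(v))$ is a $G$-invariant vector field on $q^{*}P$. The
map $v \mapsto \hat{v}$ is a homomorphism of Lie algebras. Define the subspace
$$
H_{(f,p)} := \{\hat{v}(f,p) \,|\, v \in \Gamma_{c}(TM)\}
\subseteq T_{(f,p)}(q^{*}P)\,.
$$
The projection $H_{(f,p)} \rightarrow T_{f}\tF$ is surjective by (\ref{span}).
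It is also injective: $Dv(f) = 0$ implies $j^{k}_{q(f)}(v) = 0$, and then
$\sigma(v)(p) = 0$ by proposition \ref{jets}.

So $H$ has constant rank and is complementary to the fibres. Being spanned by
the fields $\hat{v}$, it is smooth and $G$-invariant, and it is involutive
because $[\hat{v},\hat{w}] = \widehat{[v,w]}$. In other words, $H$ is a flat
connection.

A section $f \mapsto (f,\Phi(f))$ of $q^{*}P$ is horizontal exactly when
$\Phi$ is an intertwiner. Since $\tF$ is connected and simply connected, the
proposition follows.
\qed

\section{The classification theorem}\label{classification}

For a smooth homomorphism $\rho : G(k,M) \rightarrow G$, the associated bundle
$\tF \times_{\rho} G$ is the quotient of $\tF \times G$ by
$(fh,g) \sim (f,\rho(h)g)$. The vector fields $(Dv,0)$ descend to this
quotient, and define a splitting $\sigma_{\rho}$. We show that there are no
other examples.

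\begin{Theorem}\label{main}
Let $P \rightarrow M$ be a principal $G$-bundle with a splitting $\sigma$ of
(\ref{sequence}), and let $k$ be given by (\ref{order}). Then there are a
smooth homomorphism $\rho : G(k,M) \rightarrow G$ and an isomorphism of
principal $G$-bundles
$$
\tf \times_{\rho} G \simeq P
$$
that carries $\sigma_{\rho}$ to $\sigma$. The homomorphism $\rho$ is unique up
to conjugation in $G$.
\end{Theorem}
\proof
Choose an intertwiner $\Phi$. The fields $Dv$ are invariant under $G(k,M)$, so
for every $h \in G(k,M)$ the map $f \mapsto \Phi(fh)$ is again an intertwiner.
By proposition \ref{flat}, there is a unique $\rho(h) \in G$ with
\begin{equation}\label{equivariant}
\Phi(fh) = \Phi(f)\rho(h) \quad \text{for all } f \in \tF\,.
\end{equation}
Applying this twice shows that $\rho$ is a homomorphism, and fixing $f$ shows
that it is smooth.

By (\ref{equivariant}), the map $[f,g] \mapsto \Phi(f)g$ from
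$\tF \times_{\rho} G$ to $P$ is well defined. It is smooth, $G$-equivariant
and covers the identity of $M$, so it is an isomorphism. It carries
$\sigma_{\rho}(v)$ to $\sigma(v)$ because $\Phi$ is an intertwiner and
$\sigma(v)$ is $G$-invariant.

If $\Psi : \tF \times_{\rho'} G \rightarrow P$ is a second isomorphism of this
kind, then $f \mapsto \Psi([f,1])$ is an intertwiner that satisfies
(\ref{equivariant}) for $\rho'$. It equals $f \mapsto \Phi(f)g$ for some
$g \in G$, whence $\rho' = g^{-1}\rho\, g$.
\qed

\noindent{\bf Remark\quad} Connectedness of $M$ was not used in proposition
\ref{jets}. Over a disconnected base, $\sigma$ therefore restricts to each
component, and the theorem applies to the components separately.

\medskip
\noindent{\bf Remark\quad} Lemma \ref{count} serves only to obtain the value
(\ref{order}). When lemma \ref{ideals} is applied in proposition \ref{jets},
we have $\dim V \leq d$, so there are at most $d^{2}$ eigenvalues to avoid,
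and one can take $N \leq 2d^{2}+1$. Lemma \ref{ideals} alone thus gives the
theorem with $k = 2d^{2}+1$.

\section{Discussion}\label{discussion}

The classification and the bound on $k$ belong to Janssens \cite{Ja}, and so
does the idea of studying $\sigma$ through the homomorphism that it induces on
$A_{m}$. The use of the Euler field and of the subalgebra spanned by the
$e_{r}$ to bound the order goes back to Epstein and Thurston \cite{ET}, whom
\cite{Ja} follows on this point. In lemma \ref{count}, polarisation spares us
both the list of ideals of that subalgebra and most of the computations in
several variables.

Passing from Lie ideals to modules over the functions by means of the Leibniz
rule is a familiar device, see e.g.\ Grabowski \cite{Gr}. An algebraic
counterpart of proposition \ref{jets}, for finitely generated modules with a
compatible action of the vector fields on a smooth variety, was proved by
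Bouaziz and Rocha \cite{BR}. Constructing a map as a leaf of a foliation on a
product is Cartan's method of the graph, which is also used in the integration
of Lie algebroid morphisms \cite{MM}.

The present proof owes its brevity to two observations. The first is that the
polynomial vector fields act on $A(U)/K$ whether or not $U$ contains the
origin, and that by (\ref{key}) the vanishing of this action in two
consecutive degrees already controls all smooth fields. No analysis is needed
to pass from polynomials to smooth functions beyond Taylor's formula, and
locality needs no separate argument. The second is that the fields $Dv$ span
every tangent space of $\tf$. Flatness of $H$ is then the hypothesis
$\sigma([v,w]) = [\sigma(v),\sigma(w)]$ itself, and the bracket on sections of
the jet bundle never has to be computed.

\end{document}
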